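# A sharp bound on the photon content of light-matter systems in every gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of photons in the ground state of a cavity coupled to matter depends on the gauge. Its minimum over a one-parameter family of gauges was recently shown to be nonzero for the quantum Rabi and Dicke models. We replace this statement by a sharp inequality that holds for arbitrary matter, at any coupling and in every gauge, $\langle a^\dagger a\rangle\ge(R-\Sigma)^2/(4R\Sigma)$. Here $\Sigma=\omega_c+\Omega$ and $R^2=\Sigma^2+\omega_p^2$, where $\omega_c$ is the cavity frequency and $\omega_p$ and $\Omega$ are fixed by two dipole sum rules. Harmonic matter attains the bound. The gauge of minimal photon number always lies strictly between the Coulomb and dipole gauges and obeys $\alpha_{\min}\le\Omega/\Sigma$. For the Dicke model with $N_s$ emitters these bounds are exact up to $O(N_s^{-2})$, which gives the leading correction to the Jaynes-Cummings gauge. At strong coupling the minimizing gauge tends to the Coulomb gauge for odd $N_s$, but to the dipole gauge for even $N_s$.

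## 1 Introduction

When the coupling between a cavity mode and matter becomes comparable to their bare frequencies, the ground state acquires a sizable population of virtual photons [1]. The size of this population depends on the gauge, because each gauge divides the system differently into light and matter [2,3]. For truncated matter, such as in the quantum Rabi model (QRM) and the Dicke model, consistent gauges are obtained by unitary transformations of the dipole-gauge Hamiltonian [4,5]. They are labeled by a parameter $\alpha$, with $\alpha=0$ for the Coulomb gauge and $\alpha=1$ for the dipole gauge.

Dutta and Kollar [6] observed that the photon number is a parabola in $\alpha$ and studied its minimum $n_{\min}$. They proved $n_{\min}>0$ for the Rabi and Dicke models, by an argument that gives no estimate of its size. They found $0<\alpha_{\min}<1$ numerically and proved the upper inequality for the QRM. They also identified $\alpha_{\min}$ with the Jaynes-Cummings gauge [2,7], both at weak coupling and, in the Holstein-Primakoff treatment, for infinitely many emitters.

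Several related results are known. In the dipole gauge, the photon number of the QRM has been bounded by means of the pull-through formula [8,9], which we also use. For harmonic matter, the Jaynes-Cummings gauge has been found to minimize a quantum Fisher information [10]. Closest to our work, Brorsen [11] showed from two field sum rules that the vector potential $x=a+a^\dagger$ of a mode coupled to molecules is squeezed in the ground state, $\langle x^2\rangle<1$, and that for several modes its covariance matrix is bounded by the vacuum value. Together with the uncertainty relation this excludes a photon-free gauge, but it does not say how many photons must remain.

Here we answer this question. For arbitrary matter we prove

$$
\langle x^2\rangle\le\frac{\Sigma}{R},\qquad 
\langle a^\dagger a\rangle\ge\frac{(R-\Sigma)^2}{4R\Sigma}\ \ \text{in every gauge},\qquad 
0<\alpha_{\min}\le\frac{\Omega}{\Sigma}<1, \tag{1}
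$$

with frequencies $\Omega<\Sigma<R$ defined in Eq. (12). The expressions found in Ref. [6] for the infinite Dicke model thus turn out to be universal bounds. No truncation, parity or time-reversal symmetry is required. "Every gauge" includes all unitary transformations that leave the vector potential unchanged, whether or not they are linear in the dipole.

For untruncated particles in a potential of bounded curvature, Eq. (1) forces $n_{\min}$ to grow linearly with the coupling, whereas it decays in the QRM. For the Dicke model, the exact remainder in Eq. (1) controls the approach to the thermodynamic limit. We also determine the strong-coupling limit for any number of emitters. The approach to the Coulomb gauge found in Ref. [6] for the QRM occurs only if this number is odd.

Section 2 derives a spectral form of the gauge parabola. Section 3 proves Eq. (1) and extends it to several modes. Section 4 treats the Rabi and Dicke models, and Sec. 5 concludes.

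## 2 The spectral structure of the gauge parabola

### 2.1 Gauge family

Let $H_m$ be the matter Hamiltonian, $G$ the Hermitian matter operator that couples to the field, and $g>0$ a dimensionless coupling. With $x=a+a^\dagger$ and $p=i(a^\dagger-a)$, so that $[x,p]=2i$, the dipole-gauge Hamiltonian is

$$
H=H_m+\omega_c(a+igG)^\dagger(a+igG)=H_m+\frac{\omega_c}{4}(x^2+\Pi^2-2),\qquad \Pi=p+2gG. \tag{2}
$$

The $\alpha$ gauge is reached with the unitary $\exp[i(1-\alpha)gGx]$. If $\psi$ is a normalized ground state of $H$, the photon number in this gauge is

$$
n_\alpha=\|a_\alpha\psi\|^2,\qquad a_\alpha=a+i(1-\alpha)gG. \tag{3}
$$

We assume only that $\psi$ exists and that polynomials in $a$, $a^\dagger$, $G$ and $H_m$ can be applied to it. This holds for matter with finitely many levels. It also holds for particles in a smooth potential that grows at least quadratically and has polynomially bounded derivatives.

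Brackets denote expectation values in $\psi$. We write $K=H-E_0\ge0$, so that $KO\psi=[H,O]\psi$ for any operator $O$. Let $\mu$ be the spectral measure of $K$ in the vector $G\psi$, which for a discrete spectrum gives the weight $|\langle n|G|\psi\rangle|^2$ to the excitation energy $\epsilon=E_n-E_0$. Its lowest moments are

$$
Q=\int d\mu=\langle G^2\rangle,\qquad f=\int\epsilon\,d\mu=\tfrac12\langle[G,[H_m,G]]\rangle. \tag{4}
$$

Its weight at $\epsilon=0$ is denoted by $\mu_0$, and equals $\langle G\rangle^2$ for a nondegenerate ground state.

### 2.2 Minimizing gauge

From $[H,a]=-\omega_c(a+igG)$ we obtain the pull-through formula $(K+\omega_c)a\psi=-ig\omega_cG\psi$ [8,9]. Hence

$$
a_\alpha\psi=ig\,[u(K)-\alpha]\,G\psi,\qquad u(\epsilon)=\frac{\epsilon}{\epsilon+\omega_c}, \tag{5}
$$

and therefore

$$
n_\alpha=g^2\int(u-\alpha)^2\,d\mu,\qquad \alpha_{\min}=\frac1Q\int u\,d\mu. \tag{6}
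$$

The number $u(\epsilon)$ is the Jaynes-Cummings gauge of a transition with energy $\epsilon$. Thus $\alpha_{\min}$ is the mean of this gauge over the exact transitions, and $n_{\min}/(g^2Q)$ is its variance.

If $f=0$, Eq. (5) gives $a_0\psi=0$, and the Coulomb gauge contains no photons. This case is exceptional. For finitely many levels it implies $H_m\psi=E_0\psi$ and $\psi=\sum_s|{-igs}\rangle\otimes\varphi_s$, with coherent states $|{-igs}\rangle$ and $G\varphi_s=s\varphi_s$. Distinct coherent states are linearly independent, so each nonzero $\varphi_s$ is then a common eigenvector of $G$ and $H_m$.

From now on we assume $f>0$. Then $u>0$ on a set of positive weight, while $u<1$ everywhere. Hence $0<\alpha_{\min}<1$ for every model, which proves the numerical observation of Ref. [6]. Equation (5) at $\alpha=1$ also gives

$$
\langle Ga\rangle=-ig(1-\alpha_{\min})Q,\qquad\langle Gx\rangle=0,\qquad\langle G\Pi\rangle=2g\alpha_{\min}Q. \tag{7}
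$$

### 2.3 Minimal photon number

The position and the curvature of the parabola confine its height from both sides:

$$
\sqrt{A^2+\tfrac14}-\tfrac12\;\le\;n_{\min}\;<\;A,\qquad A=g^2Q\,\alpha_{\min}(1-\alpha_{\min}). \tag{8}
$$

To see this, note that $\langle[H,a^2]\rangle=0$ gives $\langle a^2\rangle=-ig\langle Ga\rangle$. With Eq. (7), the operator $a_*=a_{\alpha_{\min}}$ then satisfies $\langle a_*^2\rangle=-A$. Its quadratures are $x$ and $p_*=i(a_*^\dagger-a_*)$, so that

$$
\langle x^2\rangle=1+2n_{\min}-2A,\qquad\langle p_*^2\rangle=1+2n_{\min}+2A. \tag{9}
$$

The uncertainty relation $\langle x^2\rangle\langle p_*^2\rangle\ge1$ is the lower bound in Eq. (8). The upper bound follows from Eq. (6), which yields

$$
1-\langle x^2\rangle=2(A-n_{\min})=2g^2\int u(1-u)\,d\mu>0. \tag{10}
$$

The inequality $\langle x^2\rangle<1$ contained in Eq. (10) is that of Ref. [11].

More generally, let $W$ be any unitary that commutes with $x$, as all gauge-fixing transformations of nonrelativistic quantum electrodynamics do [3]. The state $W\psi$ has the same $v=\langle x^2\rangle$ as $\psi$, and its second moment of $p$ is at least $1/v$. Its photon number therefore obeys

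$$
n_W\ge\tfrac14\left(v+v^{-1}-2\right). \tag{11}
$$

It remains to determine how far $v$ must lie below one.

## 3 The sharp bound and its relation to the Hopfield model

### 3.1 Sum rules and main result

With $Y=[H_m,G]$, the third moment of $\mu$ is $m_3=\langle Y\psi|K|Y\psi\rangle=\frac12\langle[[H,Y],Y]\rangle$. We define

$$
\omega_p^2=4g^2\omega_cf,\qquad\Omega^2=\frac{m_3}{f}-\omega_p^2,\qquad\Sigma=\omega_c+\Omega,\qquad R=\sqrt{\Sigma^2+\omega_p^2}. \tag{12}
$$

Our main result is that every Hamiltonian (2) with $f>0$ has $\Omega^2>0$ and satisfies

$$
\langle x^2\rangle\le\frac\Sigma R,\qquad n_W\ge\frac{(R-\Sigma)^2}{4R\Sigma},\qquad\alpha_{\min}\le\frac\Omega\Sigma,\qquad Q\ge\frac{f\Sigma}{\Omega R}, \tag{13}
$$

where $W$ is any unitary commuting with $x$. For a harmonic oscillator coupled to the mode, i.e., for the Hopfield model [12], all four relations are equalities, the second one in the gauge $\alpha_{\min}$. They are therefore optimal for all values of $\omega_c$, $\omega_p$ and $\Omega$.

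The proof compares the exact dipole susceptibility with the harmonic one. It uses a projection in the manner of Mori [13] and is related to moment bounds on polarizabilities [14].

### 3.2 Dipole susceptibility

The equations of motion $[H,p]=i\omega_cx$ and $[H,x]=-i\omega_c\Pi$ do not involve $H_m$. They give

$$
(K^2-\omega_c^2)\,p\psi=2g\omega_c^2\,G\psi. \tag{14}
$$

Consider the vectors $e_0=(K/f)^{1/2}G\psi$ and $e_1=(K/\omega_c)^{1/2}p\psi$. They are normalized, by Eq. (4) and because $\frac12[p,[H,p]]=\omega_c$. They are orthogonal, because $\langle GKp\rangle=i\omega_c\langle Gx\rangle=0$. From Eqs. (12) and (14) and the Hermiticity of $K^2$ we find

$$
K^2e_1=\omega_c^2e_1+\omega_c\omega_pe_0,\qquad K^2e_0=(\Omega^2+\omega_p^2)e_0+\omega_c\omega_pe_1+\xi, \tag{15}
$$

where the remainder $\xi$ is orthogonal to $e_0$ and $e_1$. Explicitly,

$$
\xi=(K/f)^{1/2}\zeta,\qquad\zeta=\left[(K^2-\Omega^2)G-2g\omega_cf\,\Pi\right]\psi. \tag{16}
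$$

For $\nu\ge0$ put $w=e_0-\omega_c\omega_p(\nu^2+\omega_c^2)^{-1}e_1$. Equation (15) gives

$$
(K^2+\nu^2)w=D(\nu)e_0+\xi,\qquad D(\nu)=\nu^2+\Omega^2+\frac{\omega_p^2\nu^2}{\nu^2+\omega_c^2}. \tag{17}
$$

At $\nu=0$ the scalar product with $w$ yields $\Omega^2=\|Kw\|^2$. This is positive, because $w$ is a nonzero vector in the range of $K^{1/2}$.

For $\nu>0$ we apply $T=(K^2+\nu^2)^{-1}$ to Eq. (17) and project onto $e_0$ and onto $\xi$:

$$
1=D\langle e_0|T|e_0\rangle+\langle e_0|T|\xi\rangle,\qquad0=D\langle\xi|T|e_0\rangle+\langle\xi|T|\xi\rangle.
$$

Eliminating the mixed term gives the susceptibility at imaginary frequency,

$$
\chi(\nu)\equiv\int\frac{2\epsilon\,d\mu}{\epsilon^2+\nu^2}=2f\langle e_0|T|e_0\rangle=\chi_h(\nu)\,[1+r(\nu)],\qquad\chi_h=\frac{2f}{D},\quad r=\frac{\langle\xi|T|\xi\rangle}{D}. \tag{18}
$$

Since $T$ is positive and decreases with $\nu$, while $D$ is positive and increases, the function $r$ is *nonnegative and nonincreasing*. These two properties imply Eq. (13), as we show next.

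### 3.3 Derivation of the bounds

All required integrals follow from

$$
\frac2\pi\int_0^\infty\frac{\nu^2\,d\nu}{(\nu^2+y_1^2)(\nu^2+y_2^2)(\nu^2+y_3^2)}=\frac1{(y_1+y_2)(y_2+y_3)(y_1+y_3)} \tag{19}
$$

and its limiting cases. Equations (4), (6) and (10) become

$$
\begin{aligned}
Q-\mu_0&=\frac1\pi\int_0^\infty\chi\,d\nu,\\
\alpha_{\min}Q&=\frac1\pi\int_0^\infty\chi\,\frac{\nu^2}{\nu^2+\omega_c^2}\,d\nu,\\
1-\langle x^2\rangle&=\frac{g^2}\pi\int_0^\infty\chi\,\frac{4\omega_c^2\nu^2}{(\nu^2+\omega_c^2)^2}\,d\nu.
\end{aligned} \tag{20}
$$

We factorize $(\nu^2+\omega_c^2)D=(\nu^2+\omega_+^2)(\nu^2+\omega_-^2)$, where the polariton frequencies obey $\omega_+\omega_-=\omega_c\Omega$ and $\omega_++\omega_-=R$. With $\chi_h$ in place of $\chi$, the three right-hand sides of Eq. (20) are then

$$
\frac{f\Sigma}{\Omega R},\qquad\frac fR,\qquad\frac{\omega_p^2}{R(R+\Sigma)}=1-\frac\Sigma R. \tag{21}
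$$

Because $\chi\ge\chi_h$, the first and the last inequality in Eq. (13) follow. The second follows from the first, since the right-hand side of Eq. (11) decreases with $v$ for $v\le1$.

For the third inequality we combine the first two lines of Eq. (20):

$$
(\Omega-\Sigma\alpha_{\min})Q=\Omega\mu_0+\frac{\omega_c}\pi\int_0^\infty\chi\,\frac{\nu_0^2-\nu^2}{\nu^2+\omega_c^2}\,d\nu,\qquad\nu_0=\sqrt{\omega_c\Omega}. \tag{22}
$$

By Eq. (21), this integral vanishes for $\chi_h$. We may therefore replace $\chi$ in it by $\chi_h(\nu)[r(\nu)-r(\nu_0)]$. As $r$ is nonincreasing, the integrand is then nonnegative on both sides of $\nu_0$. This completes the proof of Eq. (13).

The bound on $\langle x^2\rangle$ is attained if and only if $\xi=0$. If in addition $\mu_0=0$, the bounds on $\alpha_{\min}$ and $Q$ are attained as well, and Eq. (10) gives $n_{\min}=(R-\Sigma)^2/(4R\Sigma)$. The lower bound in Eq. (8) is then also an equality.

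The deviation from equality can be estimated. From $D\ge\Omega^2$ and Eq. (16),

$$
\delta\equiv\frac1\pi\int_0^\infty(\chi-\chi_h)\,d\nu\le\frac2{\pi\Omega^4}\int_0^\infty\Big\langle\zeta\Big|\frac K{K^2+\nu^2}\Big|\zeta\Big\rangle d\nu\le\frac{\|\zeta\|^2}{\Omega^4}. \tag{23}
$$

The three quantities in Eq. (20) exceed their harmonic values (21) by at most $\delta$, $\delta$ and $g^2\delta$, respectively.

### 3.4 Untruncated matter

In general $f$ and $\Omega$ are expectation values in the coupled ground state. For particles they take a simple form. Let $H_m=-\frac12\nabla^2+V(\mathbf r)$ in mass-weighted coordinates of any number of particles, and let $G=\mathbf d\cdot\mathbf r$. Then $Y=-\mathbf d\cdot\nabla$ and $[H,Y]=\mathbf d\cdot\nabla V+2g\omega_cf\,\Pi$, so that

$$
f=\tfrac12|\mathbf d|^2,\qquad\Omega^2=\langle V''\rangle,\qquad\zeta=(\mathbf d\cdot\nabla V-\Omega^2G)\psi, \tag{24}
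$$

where $V''$ is the second derivative along the unit vector $\mathbf d/|\mathbf d|$. Thus $f$ is the Thomas-Reiche-Kuhn constant and $\omega_p\propto g$. For a harmonic oscillator $\zeta=0$ and $\mu_0=0$, which proves that Eq. (13) is sharp.

If $V''\le\bar\Omega^2$ everywhere, the bounds (13) remain valid with $\bar\Omega$ in place of $\Omega$, and they then contain bare parameters only. An example is the fluxonium, $H_m=-4E_C\partial_\varphi^2+\frac12E_L\varphi^2-E_J\cos(\varphi-\varphi_{\rm ext})$ with $G=\varphi$. It has $f=4E_C$ and $\bar\Omega^2=8E_C(E_L+E_J)$ at any flux bias.

There is an upper bound of the same order. We have $\langle xKx\rangle=\omega_c$ and $\langle xK^3x\rangle=\omega_c^2\langle\Pi K\Pi\rangle=\omega_c(\omega_c^2+\omega_p^2)$. The Cauchy-Schwarz inequality for $\omega_c^2\langle\Pi^2\rangle=\langle xK^2x\rangle$ therefore gives $\langle\Pi^2\rangle\le(1+\omega_p^2/\omega_c^2)^{1/2}$. Using $n_{\min}\le n_0=\frac14(\langle x^2\rangle+\langle\Pi^2\rangle-2)$ and Eq. (13), we obtain

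$$
\frac{\omega_p}{4(\omega_c+\bar\Omega)}-\frac12<n_{\min}<\frac{\omega_p}{4\omega_c}. \tag{25}
$$

The minimal photon number thus grows linearly with the coupling. For such matter, the decay of $n_{\min}$ that the QRM shows at strong coupling [6] is a consequence of the two-level truncation.

### 3.5 Several modes

Equation (13) applies to each mode of a multimode cavity, since the other modes can be included in $H_m$. If finitely many modes couple to the same operator, $H=H_m+\sum_k\omega_k(a_k+ig_kG)^\dagger(a_k+ig_kG)$, there is also a matrix version.

The pull-through formula gives $\langle a_k^\dagger a_l\rangle$, and $\langle[H,a_ka_l]\rangle=0$ gives $\langle a_ka_l\rangle$:

$$
\langle a_k^\dagger a_l\rangle=\int\frac{g_kg_l\omega_k\omega_l\,d\mu}{(\epsilon+\omega_k)(\epsilon+\omega_l)},\qquad\langle a_ka_l\rangle=-\frac{g_kg_l\omega_k\omega_l}{\omega_k+\omega_l}\int\Big(\frac1{\epsilon+\omega_k}+\frac1{\epsilon+\omega_l}\Big)d\mu.
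$$

Both are real, so $\langle p_kx_l\rangle=0$ for $k\ne l$. The vectors $e_0$ and $e_k=(K/\omega_k)^{1/2}p_k\psi$ are therefore again orthonormal. Section 3.2 then carries over with $\omega_{p,k}^2=4g_k^2\omega_kf$, if the terms containing $\omega_p$ in $\Omega^2$, $K^2e_0$, $w$ and $D$ are summed over $k$. In particular $\chi\ge\chi_h$. By Eq. (19),

$$
\Gamma_{kl}\equiv\langle x_kx_l\rangle=\delta_{kl}-\frac4\pi\int_0^\infty\chi\,\frac{g_k\omega_k\nu}{\nu^2+\omega_k^2}\,\frac{g_l\omega_l\nu}{\nu^2+\omega_l^2}\,d\nu. \tag{26}
$$

Let $\Gamma_h$ be the same matrix with $\chi_h$ in place of $\chi$. Then $\Gamma\le\Gamma_h\le1$, which sharpens the bound $\Gamma\le1$ of Ref. [11]. The eigenvalues of $\Gamma$ and $\Gamma_h$ are ordered in the same way, so applying Eq. (11) along the eigenvectors of $\Gamma$ gives, in every gauge,

$$
\sum_k\langle a_k^\dagger a_k\rangle\ge\tfrac14\,\mathrm{tr}\left(\Gamma_h+\Gamma_h^{-1}-2\right). \tag{27}
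$$

## 4 Rabi and Dicke models and the role of the emitter number

### 4.1 Ground state and sum rules

The gauge-invariant Dicke model [5,6] has $H_m=\omega_xJ_z$ and $G=2J_x/\sqrt{N_s}$, where $J$ is the total spin of $N_s$ two-level systems and $\omega_x>0$. The QRM is the case $N_s=1$.

In the $p$ representation of the field and the eigenbasis of the $\sigma^x_l$, the Hamiltonian is a Schrödinger operator plus spin flips that connect all configurations. With a suitable phase convention, the same for every emitter, all flip amplitudes are negative. By the Perron-Frobenius theorem the ground state is unique and strictly positive. It is therefore permutation symmetric, with total spin $j=N_s/2$, and it has $\langle J_z\rangle<0$. It also has definite parity, so that $\mu_0=0$.

With $M=-2J_z/N_s$ and $Z=2iJ_y/\sqrt{N_s}$ we have

$$
Y=\omega_xZ,\qquad[G,Z]=2M,\qquad[M,Z]=-\frac{2G}{N_s},\qquad[H,Z]=\omega_xG+g\omega_c\{M,\Pi\}. \tag{28}
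$$

Hence $\frac12[[H,Z],Z]=\omega_xM+4g^2\omega_cM^2-2g\omega_cG\Pi/N_s$. Using Eq. (7) we find

$$
f=\omega_x\langle M\rangle>0,\qquad\Omega^2=\omega_x^2+\frac{4g^2\omega_c\omega_x}{\langle M\rangle}\Big(\mathrm{Var}\,M-\frac{\alpha_{\min}Q}{N_s}\Big). \tag{29}
$$

Equations (8) and (13) thus apply for all $N_s$ and $g$.

For the QRM we have $Q=1$, and $\mu$ is not a point mass because $n_{\min}>0$. Jensen's inequality for the strictly concave function $u$ then gives

$$
0<\alpha_{\min}<\frac{\omega_x\langle M\rangle}{\omega_c+\omega_x\langle M\rangle}\le\frac{\omega_x}{\omega_c+\omega_x}\qquad(N_s=1). \tag{30}
$$

At every coupling, the minimizing gauge of the QRM lies on the Coulomb side of the Jaynes-Cummings gauge.

### 4.2 Large $N_s$

At fixed $g$, the four bounds (13), with $n_W=n_{\min}$, are equalities up to $O(N_s^{-2})$. To show this we first bound the number of excitations. In this subsection all constants are independent of $N_s$.

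Let $n_b=J_z+N_s/2$ and $\ell=a^\dagger a+n_b+1$, and let $B=J_-/\sqrt{N_s}=(G-Z)/2$. In the symmetric sector,

$$
B^\dagger B=n_b-\frac{n_b(n_b-1)}{N_s}\le n_b,\qquad BB^\dagger\le n_b+1.
$$

Since $G=B+B^\dagger$, we have $G^2\le4n_b+2$. Moreover $a^\dagger a\le2a_0^\dagger a_0+2g^2G^2$. The uncoupled ground state, used as a trial state, gives $E_0\le-N_s\omega_x/2+\omega_cg^2$. Together these imply

$$
K\ge\omega_xn_b+\omega_ca_0^\dagger a_0-\omega_cg^2\ge c\,\ell-C
$$

with $c>0$. The terms of $H$ that do not commute with $\ell$ are quadratic in $a$, $a^\dagger$, $B$ and $B^\dagger$. They change $\ell$ by two and have matrix elements of order $\ell$. Therefore

$$
c\langle\ell^{k+1}\rangle-C\langle\ell^k\rangle\le\langle\ell^{k/2}K\ell^{k/2}\rangle=\tfrac12\langle[\ell^{k/2},[H,\ell^{k/2}]]\rangle\le C_k\langle\ell^{k-1}\rangle.
$$

By induction from $k=0$, every moment of $\ell$ is bounded uniformly in $N_s$.

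As $M=1-2n_b/N_s$, it follows that $\mathrm{Var}\,M=O(N_s^{-2})$. By Eq. (29), $f$ and $\Omega$ both equal $\omega_x+O(N_s^{-1})$. Equations (16) and (28) give

$$
\zeta=\left[(\omega_x^2-\Omega^2)G+g\omega_c\omega_x\{M-\langle M\rangle,\Pi\}\right]\psi,
$$

whose norm is $O(N_s^{-1})$. Equation (23) now yields $\delta=O(N_s^{-2})$, which together with Eq. (10) proves the claim.

To zeroth order we recover the thermodynamic limit of Ref. [6], namely $Q\to\Sigma_0/R_0$ and $\alpha_{\min}\to\omega_x/\Sigma_0$, where $\Sigma_0=\omega_c+\omega_x$ and $R_0^2=\Sigma_0^2+4g^2\omega_c\omega_x$. For the next order we need $\langle n_b\rangle$. Up to $O(N_s^{-1})$,

$$
\langle n_b\rangle=\langle B^\dagger B\rangle=\tfrac14\left(Q-2+\|Z\psi\|^2\right),\qquad\omega_x\|Z\psi\|^2=\langle G[H,Z]\rangle=\omega_xQ+4g^2\omega_c\alpha_{\min}Q.
$$

Inserting the zeroth-order values here and in Eq. (29) gives, up to $O(N_s^{-2})$,

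$$
f=\omega_x\Big(1-\frac{\Sigma_0+2g^2\omega_c-R_0}{N_sR_0}\Big),\qquad\Omega=\omega_x\Big(1-\frac{2g^2\omega_c}{N_sR_0}\Big). \tag{31}
$$

With these two parameters, Eq. (13) determines $n_{\min}$, $Q$, $\langle x^2\rangle$ and $\alpha_{\min}$ including their $1/N_s$ terms. In particular,

$$
\alpha_{\min}=\frac{\omega_x}{\omega_c+\omega_x}-\frac{2g^2\omega_c^2\omega_x}{N_s\Sigma_0^2R_0}+O(N_s^{-2}). \tag{32}
$$

For $\omega_x=\omega_c$ and $g=0.8$ the resulting formula for the curvature is $Q=0.7809+0.1377/N_s+O(N_s^{-2})$. It agrees with the exact-diagonalization values published in Ref. [6]:

| $N_s$ | 8 | 16 | 32 | 64 |
|---|---|---|---|---|
| Eqs. (13) and (31) | 0.798 | 0.789 | 0.785 | 0.783 |
| Ref. [6] | 0.799 | 0.790 | 0.785 | 0.783 |

### 4.3 Strong coupling

We now fix $N_s$ and let $\tau=\sqrt{N_s}/(2g)\to0$. In this limit the ground state is known to concentrate on the smallest value of $|J_x|$, so that the dipole-gauge photon number vanishes for even $N_s$ [15,16]. This alone does not locate the minimum, because for even $N_s$ the whole parabola on $0\le\alpha\le1$ tends to zero. We show that

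$$
\begin{aligned}
N_s\text{ odd:}&\qquad\alpha_{\min}\simeq4b_{1/2}\,\tau^4,&\quad n_{\min}&\simeq b_{1/2}\,\tau^2,\\
N_s\text{ even:}&\qquad1-\alpha_{\min}\simeq\tau^2,&\quad n_{\min}&\simeq b_0(1+b_0)\,\tau^8,
\end{aligned} \tag{33}
$$

where $b_s=\omega_x^2[j(j+1)-s^2]/(2\omega_c^2)$ and $\simeq$ means that the ratio tends to one. In the derivation we set $\omega_c=1$.

We first construct approximate eigenstates. For an eigenvalue $s$ of $J_x$ we displace the field, $a\to a-is/\tau$, and put $S=J_x-s$. Then

$$
H=\tau^{-2}S^2+\tau^{-1}Sp+a^\dagger a+\omega_xJ_z.
$$

We write $\phi=\sum_k\phi_k\otimes|s+k\rangle$, with $\langle0|\phi_0\rangle=1$. The last term of $H$ has real matrix elements $t_{k,k\pm1}$ between neighboring $k$ only, and $t_\pm=t_{0,\pm1}$ satisfy $t_+^2+t_-^2=b_s$. The eigenvalue equation reads

$$
\begin{aligned}
k^2\phi_k&=-\tau kp\,\phi_k-\tau^2\Big[(a^\dagger a-E)\phi_k+\sum_\pm t_{k,k\pm1}\phi_{k\pm1}\Big]\qquad(k\ne0),\\
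(a^\dagger a-E)\phi_0&=-t_+\phi_1-t_-\phi_{-1}.
\end{aligned} \tag{34}
$$

It can be solved as a formal power series in $\tau$, starting from $\phi_0=|0\rangle$ and $E=0$. At each order, the first line gives $\phi_{k\ne0}$ from lower orders, and the second line then fixes $E$ and $\phi_0$. Every coefficient is a finite combination of Fock states. One finds $E=-b_s\tau^2+O(\tau^4)$ and

$$
\begin{aligned}
\phi_0&=|0\rangle-i(t_+^2-t_-^2)\tau^3|1\rangle-\frac{b_s}{\sqrt2}\tau^4|2\rangle+O(\tau^5),\\
\phi_{\pm1}&=-t_\pm\tau^2\left[|0\rangle\mp i\tau|1\rangle+\tau^2\big(|0\rangle-\sqrt2\,|2\rangle\big)\right]+O(\tau^5).
\end{aligned} \tag{35}
$$

Up to $O(\tau^5)$, the components $\phi_{\pm2}$ are multiples of $\tau^4|0\rangle$ and all others vanish. Truncation at order $\tau^L$ gives a vector with $\|(H-E)\phi\|=O(\tau^{L-1})$, where $L$ is arbitrary.

Next we verify that these vectors contain the true ground state. By Eq. (28), $4gM=[\Pi,Z]$, and $Z$ is bounded. Hence $\pm H_m\le C\tau(a_0^\dagger a_0+1)$, and

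$$
H\ge(1-C\tau)\,a_0^\dagger a_0-C\tau. \tag{36}
$$

In the symmetric sector, $a_0^\dagger a_0$ has $N_s+1$ zero modes and a unit gap. For small $\tau$, therefore, $H$ has at most $N_s+1$ eigenvalues below $1/2$. The $N_s+1$ truncated vectors have exponentially small overlaps, since their displacements differ by at least $1/\tau$. They thus account for all of these eigenvalues, up to $O(\tau^{L-1})$.

The smallest $|s|$ gives the lowest energy, separated from the other values of $|s|$ by a gap of order $\tau^2$. Consequently $\psi$ equals the normalized vector for $s=0$, or a combination of those for $s=\pm\frac12$, up to an error $\Delta\psi$ of norm $O(\tau^{L-3})$. Since $K\Delta\psi=O(\tau^{L-1})$, Eq. (36) gives $\|a_\alpha\Delta\psi\|=O(\tau^{L-4})$ for $0\le\alpha\le1$. We may therefore compute $n_\alpha$ from the series.

For even $N_s$ we have $s=0$ and $t_+^2=t_-^2$. We write $a_\alpha=a+i\gamma J_x$, with $\gamma=(1-\alpha)/\tau$. At $\gamma=\tau$, Eq. (35) gives

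$$
a_\alpha\phi=\tau^4\,|1\rangle\otimes\big(-b_0|0\rangle+t_+|{+1}\rangle+t_-|{-1}\rangle\big)+O(\tau^5),
$$

whose squared norm is $b_0(1+b_0)\tau^8+O(\tau^9)$. The overlap of this vector with $J_x\phi$ is $O(\tau^7)$, whereas $\|J_x\phi\|^2\simeq b_0\tau^4$. Minimizing over $\gamma$ thus changes $\gamma$ by $O(\tau^3)$ and the photon number by $O(\tau^{10})$. This proves the second line of Eq. (33).

For odd $N_s$, the vectors for $s=\pm\frac12$ are parity images of each other with exponentially small cross terms, so it suffices to use $s=\frac12$. Equation (35) gives

$$
n_0\simeq\|(a+iS/\tau)\phi\|^2\simeq b_{1/2}\tau^2,\qquad\langle J_x^2\rangle\simeq\tfrac14,\qquad\langle S\Pi\rangle\simeq2b_{1/2}\tau^3.
$$

The mean of $\Pi=i[H,x]$ vanishes to all orders, so $\langle J_x\Pi\rangle\simeq\langle S\Pi\rangle$. Equation (7) then yields $\alpha_{\min}=\tau\langle J_x\Pi\rangle/(2\langle J_x^2\rangle)\simeq4b_{1/2}\tau^4$. Finally $n_{\min}=n_0-g^2Q\alpha_{\min}^2=n_0-O(\tau^6)$, which proves the first line of Eq. (33).

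For the QRM with $\omega_x=1.4\,\omega_c$ and $g=3$, Eq. (33) gives $\alpha_{\min}\approx0.0015$ and $n_{\min}\approx0.014$, compared with $0.0016$ and $0.014$ in Ref. [6]. Equation (33) also shows that the remaining general bounds are sharp. Both ends of the interval $0<\alpha_{\min}<1$ are approached, and for odd $N_s$ we have $n_{\min}/A\to1$ in Eq. (8). In particular, Eq. (30) does not extend to even $N_s$.

## 5 Conclusion and outlook

Among all matter systems with the same two dipole sum rules, the harmonic oscillator has the least squeezed vector potential and the smallest irremovable photon number. Its minimizing gauge is also the one closest to the dipole gauge. The resulting bounds (13) hold at any coupling, and for particles in a potential of bounded curvature they can be evaluated from bare parameters.

For the Dicke model the bounds are exact through order $1/N_s$. The limits of many emitters and of strong coupling do not commute. If $N_s\to\infty$ is taken first, the minimizing gauge is the Jaynes-Cummings gauge. If $g\to\infty$ is taken first, it alternates between the Coulomb and dipole gauges with the parity of $N_s$, and the minimal photon number decays as $g^{-2}$ or $g^{-8}$, respectively.

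Our derivation uses $K\ge0$ and is thus restricted to ground states. It remains open whether harmonic matter is also extremal at finite temperature, and whether the matrix bound of Sec. 3.5 extends to modes that couple to different matter operators.
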